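# Rate-Distortion Caching Beyond the First Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper sharpens the rate-distortion-cache (RDC) theorem of Timo, Saeedi Bidokhti, Wigger and Geiger to a finite-blocklength statement about individual realisations of the library. For any number of files on arbitrary alphabets, we determine the attainable distortions up to an overhead that is logarithmic in the blocklength for bounded distortions. We deduce the exact second-order rates under a second-moment condition, with no smoothness, uniqueness or attainment assumption. We also determine exactly when the strong converse holds for individual requests, find the RDC function for expected $\mathsf f$-separable distortions at every cache capacity, and solve the Gaussian problem for any number of files.

## I. Introduction

This paper asks how well a cache-aided system can serve the particular library that it has to store. Two features of such systems motivate the question.

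*Finite files:* Some realisations of a library are harder to compress than others. The server sees the realisation before it fills the cache, and it can adapt the cache to it.

*A single request:* The user downloads only one file. When the library is hard to compress, the server may give up on some files in order to protect the others.

For finite alphabets, Timo *et al.* [1, Sec. III] proved that the least delivery rate at cache capacity $C$ and distortions $\mathbf D$ is
$$
\mathsf R(\mathbf D,C)=\min_{U:\ I(\mathbf X;U)\le C}\ \max_{\ell}\ \mathsf R_{X_\ell|U}(D_\ell), \tag{1}
$$
under both the expected and the excess distortion criterion. Our main result, Theorem 2, replaces (1) by matching converse and achievability bounds for each realisation. It has the following consequences.

- The exact $\sqrt n$ term under excess distortions, for both the joint and the per-request error probability (Theorem 3). The limit law need not be Gaussian.
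- An $O(\log n)$ redundancy under expected distortions for finite alphabets (Theorem 6).
- Answers to three questions left open in [1]: the range of the per-request strong converse (Corollary 5), the multivariate Gaussian problem (Theorem 7), and $\mathsf f$-separable distortions with large caches (Theorem 8).

The caching problem is a symmetric instance of the Gray–Wyner network [2], and the closest earlier results concern that network with two receivers. Watanabe [3] and Zhou, Tan and Motani [4] found its second-order region for finite alphabets, under differentiability assumptions on the first-order region. Liu, Courtade, Cuff and Verdú [5] gave second-order converses based on Brascamp–Lieb-type inequalities. Zhou and Yu [6] recently matched this converse for bivariate Gaussian sources; see also Cao [7]. Theorem 3 covers any number of receivers and any alphabets, including boundary points with several supporting hyperplanes.

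Pointwise bounds for a single source are due to Kontoyiannis [8]. Li [9] left their extension to the Gray–Wyner network open, and Theorem 2 gives such an extension for fixed-length codes. We build on the tilted information of [10], [11], [3], [4], and our converse is a tensorised inequality in the spirit of [5]. The construction in Lemma 1 adapts the reverse information projection of Li and Barron [12]. The rounding step in Appendix B follows an idea of Beck and Fiala [13].

We do not determine the coefficient of $\log n$, which Tan [14] recently found for a single discrete source. Nor do we treat the two-user problem of [1].

*Organisation:* Section II describes the model and Section III states the main theorem. Sections IV and V treat second-order rates and the strong converse. Section VI gives examples, and Section VII treats $\mathsf f$-separable distortions. The proofs are in the appendices.

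## II. Problem Setup

### A. Source Model and Codes

Logarithms are natural. Vector inequalities are coordinatewise, and $\mathbf 1$ is the all-ones vector. Put $\mathcal L=\{1,\dots,L\}$ and $N=2L+1$.

The library $\mathbf X^n$ consists of $n$ iid copies of a non-constant tuple $\mathbf X=(X_1,\dots,X_L)$. All alphabets are standard Borel. A *codebook* lists words $\hat x_\ell^n(m_0,m_\ell)$, where the cache message $m_0$ takes $M_0$ values and the delivery message $m_\ell$ takes $M_\ell$ values. A *code* is a codebook together with an encoder that selects $(m_0,\dots,m_L)$ from $\mathbf X^n$. The caching problem is the case $M_1=\dots=M_L=M$.

We use two elementary operations.

1. Part of the cache message can be moved into every delivery message.
2. The encoder can imitate a random choice among finitely many codes and record that choice in the cache. Indeed, the largest atom of $\mathbf X^n$ vanishes as $n\to\infty$, so any event can be split in prescribed proportions up to $o(1)$.

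### B. Distortion Functions

File $\ell$ has a measurable distortion function $d_\ell(\hat x_\ell,x_\ell)\in[0,\infty]$, whose average over the block is $\bar d_\ell$. The *cost vector* of a code is
$$
Y=(\log M_0,\dots,\log M_L,\ n\bar d_1,\dots,n\bar d_L).
$$
Throughout, we assume that there are finite sets $A_\ell$ of reconstruction letters such that
$$
\rho_\ell(x_\ell)=\min_{\hat x\in A_\ell}d_\ell(\hat x,x_\ell)
$$
is integrable. Put $\rho=\sum_\ell\rho_\ell$. For excess distortions we also use the following.

**Condition (A).** $\mathbb E\rho^2<\infty$, and $D_\ell>\mathbb E\rho_\ell$ for all $\ell$.

Condition (A) is no restriction in the finite model of [1], where we can take $\rho=0$. A requirement $D_\ell=0$ is then expressed by setting all positive values of $d_\ell$ to $\infty$ and taking $D_\ell=1$. For Gaussian sources with squared error, (A) holds for every $\mathbf D>0$.

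## III. Result: A Pointwise RDC Theorem

### A. Preliminaries

A *test channel* consists of kernels $W_0(du|\mathbf x)$ and $W_\ell(d\hat x_\ell|x_\ell,u)$, together with dominating probability measures $q_0(du)$ and $q_\ell(d\hat x_\ell|u)$. It generates $U$, and then the $\hat X_\ell$ conditionally independently. We require its *information vector*
$$
V=\Big(\log\frac{dW_0}{dq_0},\dots,\log\frac{dW_L}{dq_L},\ d_1(\hat X_1,X_1),\dots,d_L(\hat X_L,X_L)\Big)
$$
to be integrable.

Let $\mathcal K\subset\mathbb R_+^N$ be the closure of the set of $z$ such that $z\ge\mathbb EV$ for some test channel. The first $L+1$ means are smallest when the $q$'s are the induced marginals, and they then equal $I(\mathbf X;U)$ and $I(X_\ell;\hat X_\ell|U)$. Thus $\mathcal K$ is the convex Gray–Wyner region, and the general form of (1) is
$$
\mathsf R(\mathbf D,C)=\inf\{R:(C,R,\dots,R,\mathbf D)\in\mathcal K\}.
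$$

For a nonzero multiplier $\lambda=(a,b_1,\dots,b_L,s_1,\dots,s_L)\ge0$, put $|\lambda|=\lambda\cdot\mathbf 1$ and $F(\lambda)=\inf_{z\in\mathcal K}\lambda\cdot z$.

**Lemma 1.** *There is an almost surely unique function $j_\lambda\ge0$ with $\mathbb Ej_\lambda(\mathbf X)=F(\lambda)$ such that every test channel satisfies*
$$
\mathbb E\exp\{(j_\lambda(\mathbf X)-\lambda\cdot V)/|\lambda|\}\le1. \tag{2}
$$
*If $\lambda\cdot\mathbb EV\le F(\lambda)+\eta$, then*
$$
\mathbb E|\lambda\cdot V-j_\lambda(\mathbf X)|\le\eta+2\sqrt{2|\lambda|\eta}. \tag{3}
$$
*Moreover, every code satisfies*
$$
\mathbb E\Big[\exp\Big\{\Big(\sum_{i=1}^nj_\lambda(\mathbf X_i)-\lambda\cdot Y\Big)/|\lambda|\Big\};\ Y\text{ finite}\Big]\le1. \tag{4}
$$

*Proof:* See Appendix A.

In particular, $j_\lambda(\mathbf X)=\lambda\cdot V$ for any test channel that attains $F(\lambda)$.

### B. Result

Let $\Gamma_n$ be the set of multipliers with coordinates in $\{n^{-2},2n^{-2},\dots,1\}$ and largest coordinate $1$. Define the *region of the realisation* $\mathbf x^n$ by
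$$
\mathcal K_n(\mathbf x^n)=\Big\{y:\ \lambda\cdot y\ge\sum_{i=1}^n j_\lambda(\mathbf x_i)\ \text{ for all }\lambda\in\Gamma_n\Big\}.
$$

**Theorem 2.** *There is a constant $c$, depending only on $L$ and $\max_\ell|A_\ell|$, such that the following hold for all $n\ge2$.*

*(i) Every code satisfies $Y+(c\log n)\mathbf 1\in\mathcal K_n(\mathbf X^n)$ with probability at least $1-1/n$.*

*(ii) For every $k\in[0,n^2]^{L+1}$ there are a codebook with $\log M_m\le k_m+c\log n$ for all $m$, and a set of realisations of probability at least $1-c/n$, with the following property. If $\mathbf x^n$ is in this set, $\delta\in[0,n^2]^L$ and $(k,\delta)\in\mathcal K_n(\mathbf x^n)$, then some choice of messages gives*
$$
n\bar d_\ell\le\delta_\ell+c\big(\log n+\max_i\rho(\mathbf x_i)\big)\qquad\forall\,\ell\in\mathcal L .
$$

*Proof:* See Appendix B.

The codebook does not depend on $\delta$. One codebook is therefore optimal, up to the stated overhead, for all distortion tradeoffs at once.

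The overhead cannot be reduced to $o(\log n)$. For one fair binary file with Hamming distortion $D\in(0,1/2)$, each $j_\lambda$ is constant, so $\mathcal K_n$ contains $(0,n\mathsf R_X(D),nD)$. Sphere covering, however, requires a further $\frac12\log n-O(1)$ nats.

## IV. Second-Order Rates

### A. Excess Distortions

Fix $z=(z_0,\dots,z_L,\mathbf D)\ge0$ and $w=(w_0,\dots,w_L)$, with $w_k\ge0$ whenever $z_k=0$. Call a sequence of codes *admissible* if
$$
\log M_k\le nz_k+\sqrt n\,w_k+o(\sqrt n),\qquad k=0,\dots,L.
$$
A subscript $S\subseteq\mathcal L$ will refer to the sub-library $(X_\ell)_{\ell\in S}$. Let
$$
\Lambda_S=\{\lambda\ge0:\ |\lambda|=1,\ \lambda\cdot z_S=F_S(\lambda)\},\qquad\Lambda=\Lambda_{\mathcal L}.
$$
Let $(G_{S,\lambda})_{S,\,\lambda\in\Lambda_S}$ be a centred Gaussian family with the same covariances as $(j_{S,\lambda}(\mathbf X))$. Under (A), this family is finite-dimensional and linear in $\lambda$ (Appendix C).

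Let $\mathfrak F$ be the random collection consisting of $\emptyset$ and all sets $S$ such that $z_S\in\mathcal K_S$ and
$$
G_{S,\lambda}\le aw_0+\sum_{\ell\in S}b_\ell w_\ell\qquad\forall\,\lambda\in\Lambda_S .
$$

**Theorem 3.** *Assume (A). With the minima taken over admissible sequences,*
$$
\min\ \limsup_n\ \mathbb P\Big[\bigcup_\ell\{\bar d_\ell>D_\ell\}\Big]=\mathbb P[\mathcal L\notin\mathfrak F] \tag{5}
$$
*and*
$$
\min\ \limsup_n\ \max_\ell\mathbb P[\bar d_\ell>D_\ell]=\max_\pi\ \mathbb E\min_{S\in\mathfrak F}\pi(\mathcal L\setminus S), \tag{6}
$$
*where $\pi$ ranges over the pmfs on $\mathcal L$. The lower bounds also hold with $\liminf$.*

For $\varepsilon\in(0,1)$, let $M^\ddagger(n,\varepsilon)$ be the least delivery size $M$ for which some code has $M_0\le e^{nC}$ and joint excess-distortion probability at most $\varepsilon$.

**Corollary 4.** *Assume (A), $C>0$ and $R=\mathsf R(\mathbf D,C)>0$. Take $z=(C,R,\dots,R,\mathbf D)$. Then*
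$$
\log M^\ddagger(n,\varepsilon)=nR+\sqrt n\,r_\varepsilon+o(\sqrt n),
$$
*where $r_\varepsilon$ is the $(1-\varepsilon)$-quantile of*
$$
G^*=\max_{\lambda\in\Lambda}\frac{G_{\mathcal L,\lambda}}{\sum_\ell b_\ell}.
$$

*Proof:* Theorem 3 and Corollary 4 are proved in Appendix C.

If $\Lambda$ is a single point, then $r_\varepsilon=\sqrt{\operatorname{Var}j_\lambda}\;Q^{-1}(\varepsilon)/\sum_\ell b_\ell$, where $Q$ is the Gaussian tail function.

### B. Expected Distortions

The expected distortion criterion is treated in Section V-B, after the remaining consequence of Theorem 3.

## V. Comparing the Distortion Criteria

### A. The Strong Converse for Individual Requests

For $\varepsilon\in[0,1)$, let $\mathsf R^\varepsilon(\mathbf D,C)$ be the infimum of the delivery rates achievable with $\limsup_n\max_\ell\mathbb P[\bar d_\ell>D_\ell]\le\varepsilon$. Put $\mathsf R_\emptyset=0$, and recall the genie bound $\mathsf g(\mathbf D,C)=[\max_\ell\mathsf R_{X_\ell}(D_\ell)-C]^+$ of [1].

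**Corollary 5.** *Under (A),*
$$
\mathsf R^\varepsilon(\mathbf D,C)=\min\Big\{R\ge0:\ \max_\pi\ \min_{S:\ \mathsf R_S(\mathbf D,C)\le R}\pi(\mathcal L\setminus S)\le\varepsilon\Big\}.
$$
*This equals $\mathsf R(\mathbf D,C)$ for $\varepsilon<1/L$, and $\mathsf g(\mathbf D,C)$ for $\varepsilon\ge1-1/L$.*

*Proof:* See Appendix C.

The per-request strong converse therefore holds if and only if $\mathsf R(\mathbf D,C)=\mathsf g(\mathbf D,C)$. The sufficient condition in [1, Sec. VI] is thus also necessary.

### B. Redundancy under Expected Distortions

Let $M^\dagger(n)$ be the least delivery size for which some code has $M_0\le e^{nC}$ and $\mathbb E\bar d_\ell\le D_\ell$ for all $\ell$.

**Theorem 6.** *Suppose that the alphabets and the distortion values are finite, and that $\rho=0$, as in [1]. If $\mathbf D>0$ and $R=\mathsf R(\mathbf D,C)>0$, then*
$$
nR\le\log M^\dagger(n)\le nR+O(\log n).
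$$

*Proof:* See Appendix D.

The two criteria that agree in (1) therefore differ, in general, at order $\sqrt n$. For a single source, the logarithmic redundancy was analysed in [15].

## VI. Examples

### A. Independent Copies of One Source

For $L$ independent copies of $X$ with a common distortion function and level, [1] gives $\mathsf R_S=[\mathsf R_X(D)-C/|S|]^+$. Hence
$$
\mathsf R^\varepsilon=\Big[\mathsf R_X(D)-\frac{C}{\lceil L(1-\varepsilon)\rceil}\Big]^+ .
$$

### B. A Non-Gaussian Limit

Let $X_\ell=(Z_0,Z_\ell)$ for $\ell=1,2$, where $Z_0,Z_1,Z_2$ are independent, finite and non-constant, and $H(Z_1)=H(Z_2)$. Consider lossless reconstruction with $C=H(Z_0)$.

Three faces of the rate region meet at the operating point: the bounds on $z_0+z_1$, $z_0+z_2$ and $z_0+z_1+z_2$. Taking $U=Z_0$ gives
$$
G^*=\max\{G_0+G_1,\ G_0+G_2,\ (G_0+G_1+G_2)/2\},
$$
where the $G_k$ are independent centred Gaussians whose variances are the varentropies of the $Z_k$.

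### C. Multivariate Gaussian Sources

Let $\mathbf X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, and use squared error. For $\tilde{\mathbf D}>0$, define
$$
\Psi(\tilde{\mathbf D})=\min\Big\{\tfrac12\log\frac{\det\Sigma}{\det K}:\ 0\prec K\preceq\Sigma,\ K_{\ell\ell}\le\tilde D_\ell\ \ \forall\ell\Big\}. \tag{7}
$$
This convex program has a unique minimiser, and its value is the joint rate-distortion function [16].

**Theorem 7.** *Let $\mathbf D>0$. A point $z\ge0$ lies in $\mathcal K$ if and only if $z_0\ge\Psi(D_1e^{2z_1},\dots,D_Le^{2z_L})$. In particular,*
$$
\mathsf R(\mathbf D,C)=\min\{R\ge0:\ \Psi(e^{2R}\mathbf D)\le C\}.
$$
*Suppose that $R=\mathsf R(\mathbf D,C)$ is positive and differs from every $\mathsf R_{X_\ell}(D_\ell)$. Let $K$ solve (7) at $e^{2R}\mathbf D$, and put*
$$
b_\ell=\frac{K_{\ell\ell}\,(K^{-1}\Sigma-I)_{\ell\ell}}{\Sigma_{\ell\ell}-K_{\ell\ell}}\ \text{ if }K_{\ell\ell}<\Sigma_{\ell\ell},\qquad b_\ell=0\ \text{ otherwise}.
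$$
*Then $\log M^\ddagger(n,\varepsilon)=nR+\sqrt{n\mathsf V}\,Q^{-1}(\varepsilon)+o(\sqrt n)$, where*
$$
\mathsf V=\frac1{2(\sum_\ell b_\ell)^2}\sum_{\ell,m}b_\ell b_m\frac{K_{\ell m}^2}{K_{\ell\ell}K_{mm}} .
$$

*Proof:* See Appendix E.

Theorem 3 covers the excluded rates. For $L=2$, the first-order statement is due to Sula and Gastpar [17] and Yu [18], and the second-order statement is contained in [6].

## VII. The RDC Function for $\mathsf f$-Separable Distortion Functions

Let $d_\ell\le D_{\max}<\infty$, and let $f_\ell:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing. Put $d_\ell^*=f_\ell\circ d_\ell$. The $\mathsf f$-separable distortion [19] of file $\ell$ is $f_\ell^{-1}(\bar d^*_\ell)$.

Write $\mathsf R^\dagger_{\mathsf f}$ for the RDC function under constraints on the expectations of these distortions. For small caches, [1, Sec. VIII] states that $\mathsf R^\dagger_{\mathsf f}(\mathbf D,C)=\mathsf R_{d^*}(\mathsf f(\mathbf D),C)$, and asks whether this persists for larger caches.

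**Theorem 8.** *For every $C\ge0$,*
$$
\mathsf R^\dagger_{\mathsf f}(\mathbf D,C)=\inf\Big\{\max_k\mathsf R_{d^*}(\mathsf f(\mathbf D^k),C):\ \sum_{k=1}^{L+1}\theta_k\mathbf D^k\le\mathbf D\Big\},
$$
*where $\theta$ is a pmf and $\mathbf D^k\in[0,D_{\max}]^L$.*

*Proof:* See Appendix F.

For concave $f_\ell$, convexity of $\mathcal K$ makes the mixing unnecessary. The identity map recovers (1).

In general, the answer to the question is no. Take two independent fair bits with Hamming distortion, $f_\ell(y)=y^3$, $C=\log2$ and $D_1=D_2=2^{-4/3}$. Mixing $(0,2^{-1/3})$ and $(2^{-1/3},0)$ equally gives $\mathsf R^\dagger_{\mathsf f}=0$. In contrast, $\mathsf R_{d^*}(\mathsf f(\mathbf D),C)=\frac12\log2-h(1/16)>0.11$, where $h$ is the binary entropy.

## Appendix A: Proof of Lemma 1

If $\mathbb Ee^{-B}\le1$, then $\mathbb P[B<-\gamma]\le e^{-\gamma}$, and
$$
\mathbb E|B|\le\mathbb EB+2,\qquad\mathbb E|B|\le\mathbb EB+2\sqrt{2\,\mathbb EB}. \tag{8}
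$$
The second bound uses $(B^-)^2/2\le e^{-B}-1+B$. These facts apply to every coordinate of $V$. They also show that (2) and $\mathbb Ej_\lambda=F(\lambda)$ imply (3), and hence uniqueness.

The *reference channel* has a constant $U$, maps $x_\ell$ to a best letter of $A_\ell$, and has $q_\ell$ uniform on $A_\ell$. Its information vector is $V^\circ=(0,(\log|A_\ell|)_\ell,(\rho_\ell)_\ell)$. In particular, $F$ is finite.

### A. Positive Multipliers

Let $\lambda>0$ and $t_\ell=s_\ell/b_\ell$. Given measures $q_0,\dots,q_L$, put
$$
g_\ell(x_\ell|u)=\int e^{-t_\ell d_\ell(\hat x,x_\ell)}q_\ell(d\hat x|u),\qquad\zeta(\mathbf x)=\int\prod_\ell g_\ell(x_\ell|u)^{b_\ell/a}q_0(du).
$$
The set $\mathcal Z$ of all such functions $\zeta$ is convex, and $0\le\zeta\le1$. For a test channel with these measures, define
$$
B_0=V_0-\sum_\ell\frac{b_\ell}a\log g_\ell+\log\zeta,\qquad B_\ell=V_\ell+t_\ell d_\ell+\log g_\ell .
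$$
Then $\mathbb E[e^{-B_k}|\mathbf X]\le1$ for each $k$, and
$$
\lambda\cdot V+a\log\zeta=aB_0+\sum_\ell b_\ell B_\ell. \tag{9}
$$
Hence $\lambda\cdot\mathbb EV\ge-a\,\mathbb E\log\zeta$.

Conversely, if $\log\zeta$ is integrable, the kernels $W_0\propto q_0\prod_\ell g_\ell^{b_\ell/a}$ and $W_\ell\propto q_\ell e^{-t_\ell d_\ell}$ make every $B_k$ vanish. Their vector $V$ is integrable, because $\lambda\cdot V$ and all negative parts are. Thus
$$
F(\lambda)=\inf_{\zeta\in\mathcal Z}\mathbb E[-a\log\zeta].
$$

Let $\zeta_m$ be a minimising sequence. Since $(\zeta_m+\zeta_{m'})/2\in\mathcal Z$, we have
$$
\mathbb E\log\cosh\big(\tfrac12\log(\zeta_m/\zeta_{m'})\big)\to0 .
$$
So $-a\log\zeta_m$ converges in $L^1$ to some $j_\lambda\ge0$ with mean $F(\lambda)$.

For $\zeta\in\mathcal Z$ and $\kappa\in(0,1)$, the function $(1-\kappa)\zeta_m+\kappa\zeta$ lies in $\mathcal Z$. Letting $m\to\infty$ gives $\mathbb E\log(1-\kappa+\kappa\zeta e^{j_\lambda/a})\le0$. Divide by $\kappa$ and let $\kappa\downarrow0$. Monotone convergence yields
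$$
\mathbb E\big[\zeta e^{j_\lambda/a}\big]\le1\qquad\forall\,\zeta\in\mathcal Z. \tag{10}
$$
Now put $B_0'=B_0-\log\zeta-j_\lambda/a$. By (10), $\mathbb Ee^{-B_0'}\le1$. By (9), $\lambda\cdot V-j_\lambda=aB_0'+\sum_\ell b_\ell B_\ell$. Convexity of the exponential gives (2).

### B. Codes

Fix a cache message $m_0$. Let $\Phi_{\ell,i}$ be the average, over the $M_\ell$ associated words, of $\exp\{-t_\ell\sum_{i'\le i}d_\ell(\hat x_{i'},X_{\ell,i'})\}$.

Given $\mathbf X^{i-1}$, we have $\Phi_{\ell,i}=\Phi_{\ell,i-1}\,g_\ell(X_{\ell,i})$, where $g_\ell$ is formed from a probability measure that depends only on $\mathbf X^{i-1}$. By (10),
$$
\exp\Big\{\sum_{i'\le i}j_\lambda(\mathbf X_{i'})/a\Big\}\prod_\ell\Phi_{\ell,i}^{b_\ell/a}
$$
is a supermartingale that starts at $1$.

Sum its final value over $m_0$. For the cache message actually chosen, $\Phi_{\ell,n}\ge M_\ell^{-1}e^{-t_\ell n\bar d_\ell}$. Therefore
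$$
\mathbb E\exp\Big\{\Big(\sum_ij_\lambda(\mathbf X_i)-\lambda\cdot Y\Big)/a\Big\}\le1 .
$$
Since $a\le|\lambda|$, Jensen's inequality gives (4).

### C. General Multipliers

Put $\lambda^\kappa=\lambda+\kappa\mathbf 1$ and $\Delta=F(\lambda^\kappa)-F(\lambda)$, so that $\Delta\to0$ as $\kappa\downarrow0$. Choose a test channel within $\kappa$ of optimal for $\lambda^\kappa$. For $0<\kappa'<\kappa$, it is within $\Delta+\kappa$ of optimal for $\lambda^{\kappa'}$, and (8) gives
$$
\mathbb E|(\lambda^\kappa-\lambda^{\kappa'})\cdot V|\le\Delta+(2N+1)\kappa .
$$
By (3), $j_{\lambda^\kappa}$ is Cauchy in $L^1$. Let $j_\lambda$ be its limit. Fatou's lemma along a subsequence gives (2) and (4). ∎

## Appendix B: Proof of Theorem 2

### A. Converse

Since $|\Gamma_n|\le n^{2N}$, part (i) follows from (4), Markov's inequality and a union bound.

The same argument applies to (2). If a test channel is run independently on each letter and $T=\sum_iV_i$, then
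$$
\mathbb P\big[T+(2N+1)(\log n)\mathbf 1\in\mathcal K_n(\mathbf X^n)\big]\ge1-1/n. \tag{11}
$$

### B. Achievability

Below, $c$ denotes varying constants that depend only on $L$ and $\max_\ell|A_\ell|$. By rounding up, we may assume that $\delta$ has integer coordinates.

*Step 1: One channel for each multiplier.* For each $\lambda\in\Gamma_n$, use (3) to choose a test channel with $\mathbb E|\lambda\cdot V^\lambda-j_\lambda|\le n^{-2N-2}$. Run all these channels, and the reference channel, independently on every letter.

Put $T^\lambda=\sum_iV_i^\lambda$ and $\gamma=(2N+2)\log n$. Let $E$ be the event that
$$
\lambda\cdot T^\lambda\le\sum_ij_\lambda(\mathbf X_i)+1\quad\text{and}\quad V_i^\lambda\ge-\gamma\mathbf 1\qquad\text{for all }\lambda\text{ and }i .
$$
A union bound gives $\mathbb P[E]\ge1-(N+1)/n$.

*Step 2: A mixture meets the budget.* Suppose that $E$ occurs and $y=(k,\delta)\in\mathcal K_n(\mathbf X^n)$. Given $\mu\ge0$ with largest coordinate $1$, choose $\lambda\in\Gamma_n$ with $0\le\lambda-\mu\le n^{-2}\mathbf 1$. Then
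$$
\mu\cdot T^\lambda\le\lambda\cdot T^\lambda+N\gamma/n\le\mu\cdot y+N+1+N\gamma/n\le\mu\cdot(y+c\mathbf 1).
$$
By the separation theorem, some convex combination of the $T^\lambda$ is at most $y+c\mathbf 1$. By Carathéodory's theorem, $N+1$ channels suffice.

*Step 3: Rounding.* We maintain a partition of $\{1,\dots,n\}$ into intervals, each carrying a pmf on these $N+1$ channels. Call an interval *mixed* if its pmf is not a point mass. Start with a single interval carrying the weights from Step 2.

In each round, halve every mixed interval that is not a singleton. This leaves at most $2N$ mixed pieces. The assignments of pmfs to these pieces that preserve the total weighted information vector form a nonempty polytope. It is defined by nonnegativity, one normalisation per piece, and $N$ further equations. At a vertex, at most $N$ pieces are therefore mixed. Move to a vertex and freeze the other pieces.

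After $\lceil\log_2n\rceil$ rounds, the mixed intervals are at most $N$ singletons. Use the reference channel on those letters. We obtain a *pattern* $p$, that is, one channel for each letter. Its total information vector satisfies
$$
T^p\le(k+\Delta\mathbf 1,\ \delta+\Delta'\mathbf 1),\qquad\Delta=c\log n,\quad\Delta'=c\big(\log n+\max_i\rho(\mathbf X_i)\big). \tag{12}
$$
Each round has at most $(N+2)^{2N}$ outcomes. Hence $p$ belongs to a fixed family of at most $n^c$ patterns.

*Step 4: Covering.* Let $\mathcal G$ be the set of $\mathbf x^n$ with $\mathbb P[E|\mathbf x^n]\ge1/2$. It has probability at least $1-c/n$. For $\mathbf x^n\in\mathcal G$ and $(k,\delta)\in\mathcal K_n(\mathbf x^n)$, some fixed pattern $p$ satisfies (12) with conditional probability at least $\eta=n^{-c}$.

Consider the set of $u^n$ given which this conditional probability is at least $\eta/2$. It has probability at least $\eta/2$ under the product kernel $W_0^p(\cdot|\mathbf x^n)$, and $dW_0^p/dq_0^p\le e^{k_0+\Delta}$ on it. Its $q_0^p$-measure is therefore at least $\frac\eta2e^{-k_0-\Delta}$.

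Likewise, for each such $u^n$, the words with total distortion at most $\delta_\ell+\Delta'$ have $q_\ell^p(\cdot|u^n)$-measure at least $\frac\eta2e^{-k_\ell-\Delta}$.

For every pattern, draw $\lceil2ne^{k_0+\Delta}/\eta\rceil$ sequences $u^n$ from $q_0^p$. For each of them and each $\ell$, draw $\lceil2ne^{k_\ell+\Delta}/\eta\rceil$ words from $q_\ell^p(\cdot|u^n)$. The cache message names the pattern and $u^n$.

For fixed $(\mathbf x^n,\delta)$, this codebook fails with probability at most $(L+1)e^{-n}$. There are at most $(n^2+1)^L$ values of $\delta$. A union bound and Fubini's theorem give the required codebook. ∎

## Appendix C: Proof of Theorem 3 and Its Corollaries

### A. Preliminaries

Fix a nonempty $S$, drop it from the notation, and suppose that $z\in\mathcal K$. The set $\Lambda$ is compact, because $F$ is upper semicontinuous.

Applying (2) to the reference channel gives $j_\lambda\le\lambda\cdot V^\circ+|\lambda|B^-$ for some $B$ with $\mathbb Ee^{-B}\le1$. Hence the family $\{j_\lambda^2:|\lambda|\le N\}$ is uniformly integrable.

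Take test channels with $\mathbb EV\le z+o(1)$. By (3), $\lambda\cdot V\to j_\lambda$ in $L^1$ for every $\lambda\in\Lambda$. So there is a square-integrable vector $J(\mathbf X)$ with $j_\lambda=\lambda\cdot J$ for $\lambda\in\Lambda$. For $w\in\mathbb R^N$, put
$$
G_n=n^{-1/2}\sum_i\big(J(\mathbf X_i)-\mathbb EJ\big),\qquad H_n(w)=\max_{\lambda\in\Lambda}\lambda\cdot(G_n-w),
$$
with $\max\emptyset=-\infty$. If $z\notin\mathcal K$, put $H_n=+\infty$. We extend the vector $w$ of Theorem 3 by zeros.

Replacing the channel for file $\ell$ by the reference channel gives another point of $\mathcal K$. Thus, for $\lambda\in\Lambda$,
$$
s_\ell(D_\ell-\mathbb E\rho_\ell)\le b_\ell\log|A_\ell|. \tag{13}
$$
By (A), it follows that $a+\sum_\ell b_\ell$ is bounded away from zero on $\Lambda$.

### B. Localisation

**Lemma 9.** *For every $w\in\mathbb R^N$ and $\gamma>0$,*
$$
\mathbb P\big[H_n(w)\le-\gamma,\ \ nz+\sqrt n\,w\notin\mathcal K_n(\mathbf X^n)\big]\to0 .
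$$

*Proof:* We may assume $z\in\mathcal K$. An optimal test channel need not exist, so we first construct nearly optimal ones whose fluctuations are controlled.

*Step 1: The channel.* Fix $\epsilon\in(0,1)$ and put $\eta=\epsilon/\sqrt n$. Let $v$ maximise $\sum_k\log(z_k+\eta-v_k)$ over $v\in\mathcal K$ with $v<z+\eta\mathbf 1$. Define
$$
\mu_k=\eta/(z_k+\eta-v_k).
$$
First-order optimality gives $\mu\cdot v=F(\mu)$. In particular $\mu\cdot(z-v)\ge0$, which rearranges to $|\mu|\le N$.

Choose a test channel with $\mathbb EV\le v+\tau\mathbf 1$. By (3), we can take $\tau\le\eta$ so small that $\mathbb E|\mu\cdot V-j_\mu|\le\min_k\mu_k/\sqrt n$. Put $\tilde T=(T-nz)/\sqrt n$.

*Step 2: Each $\tilde T_k$ is bounded above in probability.* Put
$$
\Xi=j_\mu+\sum_m\mu_mV_m^-,\qquad Z_k=\min\{\mu_kV_k,\Xi\}.
$$
Then $0\le\mu_kV_k-Z_k\le|\mu\cdot V-j_\mu|$ and $|Z_k|\le\Xi$. By (8), $\mathbb E|Z_k|\le(z_k+4)\mu_k$.

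The variables $\Xi^2$ are uniformly integrable over $n$. Therefore $\mathbb EZ_k^2\le\omega(\mu_k)$ for a bounded function $\omega$, independent of $n$, with $\omega(0+)=0$.

Let $\xi_k=n^{-1/2}\sum_i(\mu_kV_{i,k}-\mathbb EZ_k)$. Then $\mathbb E|\xi_k|\le\mu_k+\sqrt{\omega(\mu_k)}$. Since $\mathbb EZ_k\le\mu_k(z_k+2\eta)-\eta$, we have
$$
\mu_k\tilde T_k\le2\epsilon\mu_k-\epsilon+\xi_k .
$$
Markov's inequality now gives
$$
\mathbb P[\tilde T_k>2\epsilon+K]\le\sup_{0<u\le N}\frac{u+\sqrt{\omega(u)}}{\epsilon+Ku},
$$
and the right side tends to zero as $K\to\infty$.

*Step 3: Multipliers in $\Lambda$.* For $\lambda\in\Lambda$, the variable $\sum_i(\lambda\cdot V_i-j_\lambda(\mathbf X_i))$ has mean at most $2n\eta$. By (2) and (8), its absolute mean is at most $2n\eta+2$. Expanding in a basis of $\operatorname{span}\Lambda$ chosen from $\Lambda$, we get
$$
\mathbb E\max_{\lambda\in\Lambda}|\lambda\cdot(\tilde T-G_n)|\le c_\Lambda(\epsilon+n^{-1/2}), \tag{14}
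$$
where $c_\Lambda$ does not depend on $\epsilon$.

Call $k$ *active* if $\lambda_k>0$ for some $\lambda\in\Lambda$. By (14), Step 2 and the tightness of $G_n$, each active $\tilde T_k$ is also bounded below in probability.

*Step 4: All multipliers.* Given $\theta>0$, choose $\epsilon$ and then $K$ so that, for large $n$, the following hold with probability at least $1-\theta$:

- The maximum in (14) is at most $\gamma/4$.
- $\tilde T\le K\mathbf 1$.
- $\tilde T_k\ge-K$ for every active $k$.

Suppose also that $H_n(w)\le-\gamma$. Put $\kappa=\gamma/(4K+4\|w\|_\infty)$. If $\lambda'\ge0$ is within $\ell_1$-distance $\kappa$ of some $\lambda\in\Lambda$, then
$$
\lambda'\cdot(\tilde T-w)\le\lambda\cdot(\tilde T-w)+\gamma/4\le-\gamma/2 .
$$
Inactive coordinates need only the upper bound here, because $\lambda'_k\ge\lambda_k=0$. Together with (11), this verifies the inequalities defining $\mathcal K_n$ for all multipliers whose normalisation is within $\kappa$ of $\Lambda$.

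The normalised multipliers at distance at least $\kappa$ from $\Lambda$ form a compact set on which $\lambda\cdot z>F(\lambda)$. Near each of them, some fixed test channel keeps $\lambda'\cdot(\mathbb EV-z)$ below a negative constant. Take a finite subcover. The law of large numbers and (11) then verify the remaining inequalities with probability tending to one. If $\Lambda$ is empty, this last argument alone suffices.

Since $\theta$ was arbitrary, the lemma follows. ∎

### C. One Subset of Files

Say that $S$ is *served* if $\bar d_\ell\le D_\ell$ for all $\ell\in S$. Fix $\gamma>0$.

*Converse.* Every admissible sequence satisfies
$$
\mathbb P[S\text{ served},\ H_n(w)>\gamma]\to0. \tag{15}
$$
Indeed, when $S$ is served we have $Y\le nz+\sqrt n\,w+o(\sqrt n)$. If $z\in\mathcal K$, apply (4) to a fine finite net of $\Lambda$ and use the tightness of $G_n$. If $z\notin\mathcal K$, apply (4) and the law of large numbers to a multiplier with $\lambda\cdot z<F(\lambda)$.

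*Achievability.* Obtain $w'$ from $w$ by adding $K\gamma$ to the rate coordinates and $-\gamma$ to the distortion coordinates. By (13), a constant $K$ independent of $\gamma$ ensures that $H_n(w')\le H_n(w)-2\gamma$.

Apply Lemma 9 to $w'$, and Theorem 2(ii) with $(k,\delta)=nz+\sqrt n\,w'$. Under (A), $\max_i\rho(\mathbf X_i)/\sqrt n\to0$ in probability. We obtain codes with
$$
\log M_k\le nz_k+\sqrt n(w_k+K\gamma)+O(\log n)
$$
and
$$
\mathbb P[S\text{ not served},\ H_n(w)\le\gamma]\to0. \tag{16}
$$

### D. Completing the Proof

Let $\mathfrak F_n^\gamma$ consist of $\emptyset$ and the sets $S$ with $H_{n,S}(w)\le\gamma$. For all but countably many $\gamma$, the central limit theorem shows that $\mathfrak F_n^\gamma$ converges in law to its Gaussian counterpart $\mathfrak F^\gamma$. Moreover, $\mathfrak F^\gamma\downarrow\mathfrak F$ as $\gamma\downarrow0$.

By (15), the set of files that meet their distortion levels belongs to $\mathfrak F_n^\gamma$ with probability tending to one. This gives the lower bound in (5). Averaging the per-request errors with weights $\pi$ gives the lower bound in (6).

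For the upper bound in (5), use (16) with $S=\mathcal L$. For (6), the minimax theorem provides a randomised rule that picks $S\in\mathfrak F^\gamma$ and satisfies
$$
\max_\ell\mathbb P[\ell\notin S]=\max_\pi\mathbb E\min_{S\in\mathfrak F^\gamma}\pi(\mathcal L\setminus S).
$$
Apply this rule to $\mathfrak F_n^\gamma$, and use the code (16) for the chosen set, as permitted by Section II-A. In both cases, let $\gamma\downarrow0$ slowly with $n$. ∎

### E. Proof of Corollary 4

Here $z$ is a boundary point of $\mathcal K$, so $\Lambda\neq\emptyset$. If $\lambda\in\Lambda$ had $b=0$, then (13) would give $\lambda=(1,0,\dots,0)$. This is impossible, since then $F(\lambda)=0<C$.

With $w=(0,r,\dots,r)$, the right side of (5) equals $\mathbb P[G^*>r]$. The variable $G^*$ is a continuous function of a Gaussian vector, so its support is an interval. Hence $\mathbb P[G^*>r]$ is below $\varepsilon$ for $r>r_\varepsilon$ and above $\varepsilon$ for $r<r_\varepsilon$. Finally, move the $o(\sqrt n)$ excess of the cache into the delivery messages. ∎

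### F. Proof of Corollary 5

Take $z=(C,R,\dots,R,\mathbf D)$ and $w=0$, with $R>0$ different from every $\mathsf R_S$.

If $R<\mathsf R_S$, then $z_S\notin\mathcal K_S$. If $R>\mathsf R_S$, then every $\lambda\in\Lambda_S$ has $b=0$. By (13) it also has $s=0$, so $j_{S,\lambda}=0$. Thus $\mathfrak F=\{S:\mathsf R_S<R\}$, and (6) gives the formula. Any $o(n)$ excess of the cache can be moved into the delivery messages.

If $R<\mathsf R$, the uniform $\pi$ gives a value of at least $1/L$. If $R\ge\mathsf g$, every singleton is feasible and the value is at most $1-1/L$. If $R<\mathsf g$, some file lies in no feasible set and the value is $1$. ∎

## Appendix D: Proof of Theorem 6

Jensen's inequality in (4) gives $\mathbb EY/n\in\mathcal K$, which proves the lower bound.

For the upper bound, take a finite $U$ that attains (1). Take channels $W_\ell$ that attain $\mathsf R_{X_\ell|U}(D_\ell)$, and let the $q_k$ be the induced marginals. Discard null source letters, and put $W_\ell=q_\ell$ on null pairs $(x_\ell,u)$. Consider the perturbations
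$$
W_k^\theta=(1-\theta_k)W_k+\theta_kq_k .
$$

We claim that $W_k$ is positive wherever $q_k$ is. Take $\lambda\in\Lambda$ at $z=(C,R,\dots,R,\mathbf D)$. It has $a>0$, since otherwise caching the whole library would give $F(\lambda)=0<\lambda\cdot z$.

If $W_0$ vanished at a point where $q_0$ is positive, then $\mathbb EV_0$ would have right derivative $-\infty$ in $\theta_0$, while all other means have finite derivatives. This contradicts the minimality of $\lambda\cdot\mathbb EV$. The same argument applies to $W_\ell$, because $\mathsf R_{X_\ell|U}$ has a finite supporting slope at $D_\ell>0$.

Consequently, $W^\theta$ is a test channel for all small $\theta$ of either sign, and $v_\theta(\mathbf x)=\mathbb E[V|\mathbf X=\mathbf x]$ is smooth in $\theta$.

A rate coordinate with $\mathbb EV_k=0$ vanishes identically for all $\theta$. For the other rate coordinates, $\partial\,\mathbb EV_k/\partial\theta_k<0$ at $\theta=0$, since this derivative is an average of $\sum(q_k-W_k)\log(W_k/q_k)$. Their Jacobian is triangular, and hence invertible.

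Let $P$ be the source pmf. The implicit function theorem gives a smooth map $\theta(P')$, defined for pmfs $P'$ near $P$ and with $\theta(P)=0$, such that the rate coordinates of
$$
v(P')=\sum_{\mathbf x}P'(\mathbf x)\,v_{\theta(P')}(\mathbf x)
$$
equal those of $\mathbb EV$.

By conditional Jensen, (2) remains true with $v_\theta(\mathbf X)$ in place of $V$. Let $\hat P$ be the type of $\mathbf X^n$. A union bound over $\Gamma_n$ and over types shows that
$$
nv(\hat P)+O(\log n)\mathbf 1\in\mathcal K_n(\mathbf X^n)
$$
with probability $1-O(1/n)$.

We have $\mathbb E\hat P=P$ and $\mathbb E\|\hat P-P\|^2=O(1/n)$. Theorem 2(ii) and a Taylor expansion of $v$ therefore give codes with $\log M_k\le nz_k+O(\log n)$ and $\mathbb E[n\bar d_\ell]\le nD_\ell+O(\log n)$.

To remove the excess distortion, use such a code on all but $O(\log n)$ letters, and deliver those letters with zero distortion. Then move the excess of the cache into the delivery messages. ∎

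## Appendix E: Proof of Theorem 7

### A. The Region

Put $\tilde D_\ell=D_\ell e^{2z_\ell}$, and let $K$ solve (7).

For achievability, write $\mathbf X=U+Z$ with independent $U\sim\mathcal N(0,\Sigma-K)$ and $Z\sim\mathcal N(0,K)$. Then $I(\mathbf X;U)=\Psi(\tilde{\mathbf D})$ and $\mathsf R_{X_\ell|U}(D_\ell)=\frac12\log^+(K_{\ell\ell}/D_\ell)\le z_\ell$.

For the converse, we use the entropic form of the geometric Brascamp–Lieb inequality [20]. If $v_\ell$ are unit vectors, $\beta_\ell\ge0$ and $\sum_\ell\beta_\ell v_\ell v_\ell^{\mathsf T}\preceq I$, then every random vector $\xi$ satisfies
$$
\sum_\ell\beta_\ell\,D\big(v_\ell\cdot\xi\,\|\,\mathcal N(0,1)\big)\le D\big(\xi\,\|\,\mathcal N(0,I)\big).
$$
This is usually stated with equality in the matrix condition. The form above follows by adding further rank-one terms.

The Karush–Kuhn–Tucker conditions for (7) give $\beta\ge0$ and $\Theta\succeq0$ with
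$$
K^{-1}=\operatorname{diag}(\beta_\ell/K_{\ell\ell})+\Theta,\qquad\Theta(\Sigma-K)=0,\qquad\beta_\ell(\tilde D_\ell-K_{\ell\ell})=0 .
$$
Take any test channel with $\mathbb EV\le z$. Apply the inequality to $K^{-1/2}\mathbf X$ given $U=u$, with $v_\ell=K^{1/2}e_\ell/\sqrt{K_{\ell\ell}}$, and average over $u$. Since $\operatorname{tr}\Theta\Sigma=\operatorname{tr}\Theta K=L-\sum_\ell\beta_\ell$, we obtain
$$
\tfrac12\log\det(2\pi eK)-h(\mathbf X|U)\ge\sum_\ell\beta_\ell\Big[\tfrac12\log(2\pi eK_{\ell\ell})-h(X_\ell|U)\Big].
$$
The Shannon lower bound gives $h(X_\ell|U)\le\frac12\log(2\pi e\tilde D_\ell)$, so the right side is nonnegative. Hence $z_0\ge I(\mathbf X;U)\ge\Psi(\tilde{\mathbf D})$. Continuity of $\Psi$ extends this to the closure.

### B. The Dispersion

The hypothesis on $R$ implies $C>0$. Take $\lambda\in\Lambda$. It has $a>0$, since otherwise a large cache would give $F(\lambda)=0<\lambda\cdot z$. Rescale it so that $a=1$.

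Varying $(z_\ell,D_\ell)$ with $\tilde D_\ell$ fixed stays in $\mathcal K$, so $s_\ell=b_\ell/(2D_\ell)$. Also, $b_\ell=0$ whenever $K_{\ell\ell}<\tilde D_\ell$.

Put $B=\operatorname{diag}(b_\ell/K_{\ell\ell})$ and $\Theta=K^{-1}-B$. The Gaussian test channel attains $F(\lambda)$, so Lemma 1 gives
$$
j_\lambda(\mathbf X)=\lambda\cdot V=\text{const}+\tfrac12\big(\mathbf X^{\mathsf T}\Sigma^{-1}\mathbf X-Z^{\mathsf T}\Theta Z\big).
$$
The left side depends only on $\mathbf X=U+Z$. This forces $\Theta U=0$, that is, $\Theta(\Sigma-K)=0$.

The diagonal entries of this equation give the stated $b_\ell$ when $K_{\ell\ell}<\Sigma_{\ell\ell}$. If $K_{\ell\ell}=\Sigma_{\ell\ell}$, the hypothesis on $R$ gives $K_{\ell\ell}<\tilde D_\ell$, so $b_\ell=0$. Thus $\Lambda$ is a single point.

Finally, $j_\lambda=\text{const}+\frac12\mathbf X^{\mathsf T}(\Sigma^{-1}-\Theta)\mathbf X$ and $(\Sigma^{-1}-\Theta)\Sigma=BK$. Hence $\operatorname{Var}j_\lambda=\frac12\operatorname{tr}\big((BK)^2\big)$, and Corollary 4 completes the proof. ∎

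## Appendix F: Proof of Theorem 8

Let $\mathcal K$, $F$ and $j_\lambda$ refer to $d^*$. Fix $R$, and consider the nonempty compact set
$$
\mathcal E=\{\mathbf D'\in[0,D_{\max}]^L:\ (C,R,\dots,R,\mathsf f(\mathbf D'))\in\mathcal K\}.
$$
By Carathéodory's theorem, it suffices to show that $R$ is achievable if and only if $\mathbf D$ dominates a point of $\operatorname{conv}\mathcal E$.

*Converse.* If $\mathbf D'\notin\mathcal E$, there is a multiplier for which $\lambda\cdot(C,R,\dots,R,\mathsf f(\cdot))$ stays below $F(\lambda)$, with a positive margin, near $\mathbf D'$. By (4) and the law of large numbers, the vector of $\mathsf f$-separable distortions falls in this neighbourhood with vanishing probability.

By compactness, its distance from $\mathcal E$ tends to zero in probability. Since it is bounded, every limit point of its expectation lies in $\operatorname{conv}\mathcal E$.

*Achievability.* Let $\mathbf D'\in\mathcal E$ and $\gamma>0$. By (11) and the law of large numbers,
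$$
n(C,R,\dots,R,\mathsf f(\mathbf D'))+n\gamma\mathbf 1\in\mathcal K_n(\mathbf X^n)
$$
with probability tending to one. Apply Theorem 2(ii), and let $\gamma\downarrow0$ slowly. This gives codes of rates $(C,R)$ whose distortions are at most $\mathbf D'+o(1)$ with probability tending to one.

Choosing among $L+1$ such codes with probabilities $\theta_k$, as in Section II-A, achieves any point of $\operatorname{conv}\mathcal E$. ∎
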